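\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Dhat}{\widehat{D}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbar}{\overline{q}}
\newcommand{\thetabar}{\overline{\theta}}

\begin{document}

\title[Shifted convolution values and the Poisson equation]{Shifted convolution values and the Poisson equation}
\author{Claude}
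\date{Autonomous unpublished manuscript}

\begin{abstract}
Mertens and Ono proved that certain special values of symmetrized shifted convolution Dirichlet series are the coefficients of a mixed mock modular form plus a weakly holomorphic quasimodular form. We give a short proof of their theorem, for all levels and all pairs of even weights. In place of regularized holomorphic projection, we solve the Poisson equation on the modular curve by Dirichlet's principle. No cancellation in shifted convolution sums is assumed.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $f_1=\sum a_1(n)q^n$ and $f_2=\sum a_2(n)q^n$ be cusp forms on $\Gamma_0(N)$ of even weights $k_1\geq k_2\geq 2$, where $q:=e^{2\pi i\tau}$ and $\tau=x+iy\in\H$. Dirichlet series built from the shifted products $a_2(n+h)\overline{a_1(n)}$ go back to Selberg \cite{Selberg}. Motivated by work of Hoffstein and Hulse \cite{HH}, Mertens and Ono \cite{MO} studied the following combination of such series. Put
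\[
\nu:=\frac{k_1-k_2}{2},\qquad
\alpha_\mu:=\binom{\nu-k_1+1}{\nu-\mu}\binom{\nu+k_2-1}{\mu}\quad(0\leq\mu\leq\nu).
\]
For $h\geq1$ and $\Re(s)>k_1$, the \emph{symmetrized shifted convolution series} is
\[
\Dhat^{(\nu)}(f_2,f_1,h;s):=\sum_{\mu=0}^{\nu}\alpha_\mu\left(
\sum_{n\geq1}\frac{a_2(n+h)\overline{a_1(n)}(n+h)^{\nu-\mu}}{n^{s-\mu}}
-\sum_{n>h}\frac{a_2(n)\overline{a_1(n-h)}}{n^{s-\nu}}\right).
\]
Collecting the terms that contain the same product, as in the proof in \cite{MO}, turns this into
\begin{equation}\label{series}
\sum_{n=1}^\infty a_2(n+h)\overline{a_1(n)}\sum_{\mu=0}^{\nu}\alpha_\mu(n+h)^{\nu-\mu}
\left(\frac1{n^{s-\mu}}-\frac1{(n+h)^{s-\mu}}\right).
\end{equation}
This series converges absolutely for $\Re(s)>k_1-1$. The special values in question lie on the edge of this half-plane, and their generating function is
\[
\L^{(\nu)}(f_2,f_1;\tau):=\sum_{h=1}^\infty\Dhat^{(\nu)}(f_2,f_1,h;k_1-1)q^h.
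\]

Let $M_{f_1}$ be any harmonic Maass form of weight $2-k_1$ on $\Gamma_0(N)$ with shadow $f_1$. We write $M_{f_1}^+$ for its holomorphic part and $[\,\cdot\,,\cdot\,]_\nu$ for the Rankin--Cohen bracket (see Section~\ref{nuts}). One calls $M_{f_1}$ \emph{good} for $f_2$ if $[M_{f_1}^+,f_2]_\nu$ is bounded at all cusps, that is, if $[M_{f_1}^+,f_2]_\nu|_2\sigma$ stays bounded as $y\to\infty$ for each $\sigma\in\SL_2(\Z)$. With $M_2$ and $M_2^!$ denoting the holomorphic and the weakly holomorphic modular forms of weight $2$, we put
\[
\widetilde M_2(\Gamma_0(N)):=\C E_2\oplus M_2(\Gamma_0(N)),\qquad
\widetilde M_2^!(\Gamma_0(N)):=\C E_2\oplus M_2^!(\Gamma_0(N)).
\]
The purpose of this note is to give a simpler proof of Theorem~1.1 of \cite{MO}.

\begin{theorem}[Mertens--Ono]\label{main}
Each $\Dhat^{(\nu)}(f_2,f_1,h;s)$ continues holomorphically to $s=k_1-1$, and for $\tau\in\H$ we have
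\[
\L^{(\nu)}(f_2,f_1;\tau)=-\frac{1}{(k_1-2)!}\,[M_{f_1}^+,f_2]_\nu(\tau)+F(\tau)
\]
with $F\in\widetilde M_2^!(\Gamma_0(N))$. When $M_{f_1}$ is good for $f_2$, the function $F$ lies in $\widetilde M_2(\Gamma_0(N))$.
\end{theorem}

In \cite{MO} the special values are read as conditionally convergent series, and convergence is deduced from a power-saving estimate of Blomer \cite{Blomer}. Here convergence is a by-product of the proof, and the two readings agree.

\begin{proposition}\label{convergence}
At $s=k_1-1$, the series \eqref{series} converges to the value of its continuation.
\end{proposition}

The proof in \cite{MO} rests on holomorphic projection, a method due to Sturm \cite{Sturm}, in the borderline weight $2$. The projection theorem in this weight was proved by Gross and Zagier \cite{GZ} with Poincar\'e series and Hecke's trick, and by Imamo\u{g}lu, Raum and Richter \cite{IRR} with the full spectral decomposition and an integral of Whittaker functions. To allow poles at the cusps, Mertens and Ono extend it by means of regularized inner products, weakly holomorphic Poincar\'e series and Eisenstein series. The recent generalization by Das and Kalia \cite{DK} also proceeds by holomorphic projection.

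Our argument is more direct. Let $\Phi^-$ be the nonholomorphic part of $[M_{f_1},f_2]_\nu/(k_1-2)!$. Solving one Poisson equation gives
\[
\Phi^-=H+\frac1{2\pi i}\frac{\partial u}{\partial\tau}+\frac{\kappa}{4\pi y},
\]
where $H$ is holomorphic, $u$ is $\Gamma_0(N)$-invariant and $\kappa$ is a constant. Quasimodularity can be read off from this formula, and an integration by parts identifies $H$ with $\L^{(\nu)}$. The Poisson equation involves only $\partial\Phi^-/\partial\overline\tau$, so the poles of $M_{f_1}$ never have to be removed.

\medskip
\noindent\emph{Two remarks.}

\smallskip
\noindent
(1) Beyond the basic properties of cusp forms and $E_2$, the proof of Theorem~\ref{main} quotes only the covariance of Rankin--Cohen brackets and textbook analysis: Poincar\'e's inequality on a disc, Hardy's inequality, elementary Hilbert space theory, and the smoothness of solutions of Poisson's equation with smooth data. Proposition~\ref{convergence}, which the theorem does not use, also needs classical results of Rankin and Ingham, stated in Section~\ref{final}.

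\smallskip
\noindent
(2) The individual tools are not new. The formula above is a Hodge decomposition, obtained by the method of Weyl \cite{Weyl}, and Lemma~\ref{poisson} is standard. Lemma~\ref{mellin} is the dual form of Selberg's resolvent recursion for weight $0$ Poincar\'e series \cite{Selberg} (see also \cite{GS}). We prove both lemmas. The integral $I(s)$ in Section~\ref{dirichlet} is the one used in \cite{GZ,MO}. The closest earlier argument known to us is that of \cite{IRR}, where the nonholomorphic spectral components are shown one at a time to project to zero. Here the single term $\partial u/\partial\tau$ takes their place.

\begin{example}
If $k_1=k_2=k$, the proof shows that the coefficient of $E_2$ in $F$ is $-\kappa/12$, where $\kappa$ is the average of $(4\pi y)^kf_2\overline{f_1}/(k-2)!$ over $\Gamma_0(N)\backslash\H$. For $f_1=f_2=\Delta$ and $N=1$, this coefficient is
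\[
-\frac{(4\pi)^{11}}{10!}\,\Vert\Delta\Vert^2=-\frac1{2.8402\dots},
\]
in agreement with Example~1 of \cite{MO}.
\end{example}

Section~\ref{nuts} fixes notation and contains three lemmas. In Section~\ref{proofs} we decompose $\Phi^-$, compare the Dirichlet series with an integral of $\Phi^-$, and prove the two results above.

\section{Nuts and Bolts}\label{nuts}

We abbreviate $k:=k_1$, $M:=M_{f_1}$ and $X:=\Gamma_0(N)\backslash\H$, and we set
\[
t:=4\pi y,\qquad
\theta:=\frac1{2\pi i}\frac{\partial}{\partial\tau},\qquad
\thetabar:=-\frac1{2\pi i}\frac{\partial}{\partial\overline\tau},\qquad
\Delta_0:=-t^2\theta\thetabar=-y^2(\partial_x^2+\partial_y^2).
\]
Then $q\qbar=e^{-t}$, $\theta q=q$, $\thetabar\qbar=\qbar$ and $\theta t=\thetabar t=-1$. For $\sigma\in\SL_2(\Z)$ and smooth $g$, the usual slash operator satisfies
\begin{equation}\label{covariance}
(\theta g)|_2\sigma=\theta(g\circ\sigma),\qquad
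(t^2\thetabar g)\circ\sigma=t^2\thetabar(g|_2\sigma),
\end{equation}
and $t^{-1}|_2\sigma$ has absolute value $t^{-1}$. The function $E_2-12/t$ has weight $2$ on $\SL_2(\Z)$. By a \emph{half-strip} we mean a set $\{|x|\leq C,\ y\geq1\}$.

\subsection{Harmonic Maass forms and Rankin--Cohen brackets}

We use three properties of $M$, all of which are part of the definitions in \cite{MO}. It is smooth of weight $2-k$ on $\Gamma_0(N)$. Each $M|_{2-k}\sigma$ is $O(e^{Cy})$ as $y\to\infty$, for some $C$. Finally, its shadow is $f_1$, which means that $2iy^{2-k}\overline{\partial M/\partial\overline\tau}=-(4\pi)^{k-1}f_1$, or equivalently that $\thetabar M=t^{k-2}\overline{f_1}$.

Let $p_j(z):=\sum_{\ell=0}^{j-1}z^\ell/\ell!$. The \emph{nonholomorphic part} of $M$ is
\begin{equation}\label{Mminus}
M^-:=\sum_{n\geq1}\frac{\overline{a_1(n)}}{n^{k-1}}\,\Gamma(k-1,nt)\,q^{-n}
=(k-2)!\sum_{n\geq1}\frac{\overline{a_1(n)}}{n^{k-1}}\,p_{k-1}(nt)\,\qbar^{\,n}.
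\end{equation}
It also satisfies $\thetabar M^-=t^{k-2}\overline{f_1}$, and $M^+:=M-M^-$ is the \emph{holomorphic part}.

In weights $2-k$ and $k_2$, the $\nu$th \emph{Rankin--Cohen bracket} of two smooth functions is
\[
[g,f]_\nu:=\sum_{\mu=0}^\nu(-1)^\mu\alpha_\mu\,\theta^\mu g\cdot\theta^{\nu-\mu}f.
\]
Cohen's theorem \cite[Theorem~7.1]{Cohen} states that $[g,f]_\nu|_2\sigma=[g|_{2-k}\sigma,f|_{k_2}\sigma]_\nu$. Hence
\[
\Phi:=\Phi^++\Phi^-,\qquad\text{where}\qquad\Phi^\pm:=\frac{[M^\pm,f_2]_\nu}{(k-2)!},
\]
has weight $2$ on $\Gamma_0(N)$. Both summands have period $1$, and $\Phi^+$ is holomorphic.

\begin{lemma}\label{growth}
Let $\sigma\in\SL_2(\Z)$. On every half-strip, $\Phi^-|_2\sigma$ and its derivatives decay exponentially, and $\Phi^+|_2\sigma=O(e^{Cy})$ for some $C$.
\end{lemma}

\begin{proof}
Since $a_1(n)$ grows polynomially, each partial derivative of \eqref{Mminus} is $O(1+y^{-C})$ on $\H$ for some $C$. So $M^-|_{2-k}\sigma$ and its derivatives grow at most polynomially on half-strips. The holomorphic function $M^+|_{2-k}\sigma$ is then $O(e^{Cy})$ there, as are its derivatives by Cauchy's estimates. As $f_2|_{k_2}\sigma$ and its derivatives decay exponentially, Cohen's theorem gives both claims.
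\end{proof}

\subsection{The Poisson equation}

We give $X$ the finite measure $y^{-2}dx\,dy$. Let $\langle\cdot,\cdot\rangle$ and $\Vert\cdot\Vert$ refer to $L^2(X)$, and let $\av(v)$ be the average of $v$ over $X$. The conformally invariant Dirichlet form is $\calE(v,w):=\int_X\nabla v\cdot\nabla\overline w\,dx\,dy$, with weak Euclidean gradients, and $\calE(v):=\calE(v,v)$.

\begin{lemma}\label{poisson}
There is a bounded, nonnegative, self-adjoint operator $T$ on $L^2(X)$ such that, for every $\phi\in L^2(X)$, we have $\calE(T\phi)<\infty$ and $\Delta_0T\phi=\phi-\av(\phi)$ as distributions on $\H$.
\end{lemma}

\begin{proof}
We first show that $\Vert v-\av(v)\Vert^2\ll\calE(v)$ for $v\in L^2(X)$ with $\calE(v)<\infty$. After a change of coordinate in $\SL_2(\Z)$, each cusp has a neighborhood which is a cylinder $y>1$. Choose a closed Euclidean disc $K\subset\H$ whose image covers $X$ outside the parts $y>2$ of these cylinders. Subtract from $v$ its Euclidean mean over $K$. Poincar\'e's inequality then gives
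\[
\int_K|v|^2\,dx\,dy\ll\int_K|\nabla v|^2\,dx\,dy\ll\calE(v).
\]
Hardy's inequality says that $\int_1^\infty|g|^2y^{-2}dy\leq4\int_1^\infty|g'|^2dy$ if $g(1)=0$. In each cylinder, apply it to $g=\min(y-1,1)\,v$ and integrate over $x$. The contribution of $y>2$ to $\Vert v\Vert^2$ is then $\ll\calE(v)+\int_K|v|^2\,dx\,dy$. So $\Vert v\Vert^2\ll\calE(v)$, and the claim follows because $\av(v)$ is the constant closest to $v$.

Thus $V:=\{v\in L^2(X):\calE(v)<\infty,\ \av(v)=0\}$ is a Hilbert space under $\calE$. By the Riesz representation theorem, there is a unique $T\phi\in V$ with $\calE(T\phi,v)=\langle\phi,v\rangle$ for all $v\in V$. Since $\Vert T\phi\Vert^2\ll\calE(T\phi)=\langle\phi,T\phi\rangle$, the operator $T$ is bounded and nonnegative, hence self-adjoint. If $v$ is the sum of the $\Gamma_0(N)$-translates of a test function on $\H$, then $v-\av(v)\in V$, and so $\calE(T\phi,v)=\langle\phi-\av(\phi),v\rangle$. Unfolding gives the differential equation.
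\end{proof}

\begin{lemma}\label{mellin}
If $h\geq1$ and $u\in L^2(X)$, then
\[
J_s(u):=\int_0^\infty\!\!\int_0^1u\,\qbar^{\,h}\,t^{s-1}\,dx\,dt
\]
converges absolutely for $\Re(s)>0$ and continues holomorphically to a neighborhood of the half-plane $\Re(s)\geq0$.
\end{lemma}

\begin{proof}
The integral pairs $u$ with $\psi_s:=t^{s+1}\qbar^{\,h}$ under the invariant measure $t^{-2}dx\,dt$. Let $\delta:=\Re(s)>0$, and let $\Gamma_\infty$ be the stabilizer of $i\infty$ in $\SL_2(\Z)$. For $y\geq\sqrt3/2$ we have
\[
\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}|\psi_s(\gamma\tau)|
\ll1+\sum_{c\geq1}\sum_{d\in\Z}\frac{y^{1+\delta}}{|c\tau+d|^{2+2\delta}}
\ll1+y^{-\delta}\sum_{c\geq1}c^{-1-2\delta}.
\]
By invariance, the left side is bounded on $\H$, locally uniformly in $s$. Unfolding shows that $J_s(u)$ converges absolutely, and that $J_s$ is a holomorphic family of bounded functionals on $L^2(X)$ for $\Re(s)>0$.

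Now $J_s(1)=0$ and $\Delta_0\psi_s=h(s+1)\psi_{s+1}-s(s+1)\psi_s$. Therefore
\[
J_s(u)=J_s(\Delta_0Tu)=h(s+1)J_{s+1}(Tu)-s(s+1)J_s(Tu).
\]
To justify moving $\Delta_0$ onto $\psi_s$, replace $\psi_s$ by $\chi(\eps\log t)\psi_s$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. The Laplacian of this function is $O(|\psi_s|+|\psi_{s+1}|)$ uniformly for $0<\eps<1$, so dominated convergence applies as $\eps\to0$.

If $\Re(s)\geq0$, then $s(s+1)$ is not a negative real number, so $1+s(s+1)T$ is invertible. Hence the formula
\[
J_s=h(s+1)\,J_{s+1}\circ T\,\bigl(1+s(s+1)T\bigr)^{-1}
\]
holds for $\Re(s)>0$ and provides the continuation.
\end{proof}

\section{A Hodge Decomposition and the Proof of Theorem~\ref{main}}\label{proofs}

\subsection{Decomposing the bracket}

\begin{proposition}\label{hodge}
There are a smooth $u\in L^2(X)$, a constant $\kappa$ and a holomorphic function $H=\sum_{h\geq1}b(h)q^h$ on $\H$ such that
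\begin{equation}\label{decomposition}
\Phi^-=H+\theta u+\kappa/t.
\end{equation}
The function $F:=\Phi^++H$ lies in $\widetilde M_2^!(\Gamma_0(N))$, and in $\widetilde M_2(\Gamma_0(N))$ if $M$ is good for $f_2$.
\end{proposition}

\begin{proof}
By \eqref{covariance} and Lemma~\ref{growth}, the function $\phi:=t^2\thetabar\Phi=t^2\thetabar\Phi^-$ is $\Gamma_0(N)$-invariant and bounded. Put $\kappa:=\av(\phi)$ and $u:=-T\phi$. Since $\phi$ is smooth, so is $u$. Define $H$ by \eqref{decomposition}. It has period $1$, and it is holomorphic because
\[
t^2\thetabar H=\phi+\Delta_0u-\kappa=0.
\]

Let $\sigma\in\SL_2(\Z)$. The functions $\Phi^-|_2\sigma$, $(\theta u)|_2\sigma$ and $t^{-1}|_2\sigma$ are square-integrable for $dx\,dy$ on every half-strip. For the first this is Lemma~\ref{growth}, and for the second it follows from $\calE(u)<\infty$. So the holomorphic function $H|_2\sigma$ is square-integrable there too, and by the mean value property it tends to $0$ as $y\to\infty$. In particular, only positive powers of $q$ occur in $H$.

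Both $F+\kappa/t=\Phi-\theta u$ and $E_2-12/t$ have weight $2$ on $\Gamma_0(N)$. Hence so does the holomorphic function $G:=F+\kappa E_2/12$. On half-strips we have
\[
G|_2\sigma=\Phi^+|_2\sigma+O(1).
\]
Thus $G$ is meromorphic at the cusps by Lemma~\ref{growth}, and holomorphic there if $M$ is good for $f_2$.
\end{proof}

It remains to show that the $b(h)$ are the special values.

\subsection{The Dirichlet series}\label{dirichlet}

Fix $h\geq1$. In sums over $n$ and $\mu$ we write
\[
m:=n+h,\qquad j:=k-1-\mu\geq1,\qquad c_n:=a_2(m)\overline{a_1(n)}.
\]
As $y^{k_i/2}|f_i|$ is bounded, Parseval's identity at $y=1/Y$ gives $\sum_{n\leq Y}|a_i(n)|^2\ll Y^{k_i}$. By Cauchy--Schwarz we get $\sum_{n\leq Y}|c_n|\ll Y^{k-\nu}$, so
\[
Z(s):=\sum_{n\geq1}c_nn^{\nu-k-s}
\]
converges absolutely for $\Re(s)>0$. We use $Z$ to compare the two functions
\[
D(s):=\Dhat^{(\nu)}(f_2,f_1,h;k-1+s),\qquad
I(s):=h\int_0^\infty\left(\int_0^1\Phi^-\,\qbar^{\,h}\,dx\right)t^s\,dt.
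\]

\begin{lemma}\label{compare}
For $\Re(s)>0$, the integral over $t$ converges absolutely, and
\[
I=AZ+P,\qquad D=BZ+Q.
\]
Here $A,B,P,Q$ are holomorphic for $\Re(s)>-1$, the function $A$ has no zeros there, and $A(0)=B(0)$ and $P(0)=Q(0)$.
\end{lemma}

\begin{proof}
By \eqref{series}, we have $D(s)=\sum c_nd_n(s)$ with
\[
d_n(s):=\sum_\mu\alpha_\mu m^{\nu-\mu}\bigl(n^{-j-s}-m^{-j-s}\bigr).
\]
Since $\theta\,p_j(nt)=-n\,p_{j-1}(nt)$ and $\theta\qbar=0$, the expansion \eqref{Mminus} gives
\[
\int_0^1\Phi^-\,\qbar^{\,h}\,dx=\sum_{n\geq1}c_n\sum_\mu\alpha_\mu m^{\nu-\mu}n^{-j}p_j(nt)e^{-mt}.
\]
Integrating term by term, we find that $I(s)=\sum c_nw_n(s)$ with
\[
w_n(s):=h\sum_\mu\alpha_\mu m^{\nu-\mu}n^{-j}\sum_{\ell=0}^{j-1}\frac{\Gamma(\ell+1+s)}{\ell!}\cdot\frac{n^\ell}{m^{\ell+1+s}}.
\]
Each summand here is $O(n^{\nu-k-\Re(s)})$, which justifies the interchange and proves absolute convergence for $\Re(s)>0$. At $s=0$ the inner sum is geometric and equals $(1-(n/m)^j)/h$, so
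\begin{equation}\label{agree}
w_n(0)=d_n(0).
\end{equation}

Expanding in $h/n$, we have, locally uniformly for $\Re(s)>-1$,
\[
w_n(s)=n^{\nu-k-s}\bigl(A(s)+O(1/n)\bigr),\qquad
d_n(s)=n^{\nu-k-s}\bigl(B(s)+O(1/n)\bigr),
\]
where $B(s):=h\sum_\mu\alpha_\mu(j+s)$ and
\[
A(s):=h\sum_\mu\alpha_\mu\sum_{\ell=0}^{j-1}\frac{\Gamma(\ell+1+s)}{\ell!}
=\frac{h}{s+1}\sum_\mu\alpha_\mu\frac{\Gamma(j+1+s)}{(j-1)!}.
\]
Let $P$ and $Q$ be the contributions of the two error terms to $I$ and $D$. These series converge absolutely and locally uniformly for $\Re(s)>-1$. By \eqref{agree}, we get first $A(0)=B(0)$ and then $P(0)=Q(0)$.

Finally, put $r:=k-1-\nu$, so that $\alpha_\mu=\binom{-r}{\nu-\mu}\binom r\mu$ and $j=r+\nu-\mu$. Writing out the binomial coefficients shows that
\[
\binom{-r}{\nu-\mu}\frac{\Gamma(j+1+s)}{(j-1)!}=\binom{-r-1-s}{\nu-\mu}\frac{\Gamma(r+1+s)}{(r-1)!}.
\]
Vandermonde's identity now gives
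\[
A(s)=\frac{h\,\Gamma(r+1+s)}{(s+1)(r-1)!}\binom{-1-s}{\nu},
\]
which is nonzero for $\Re(s)>-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Proposition~\ref{convergence}}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
With $u$ as in Proposition~\ref{hodge}, put $U(t):=\int_0^1u\,\qbar^{\,h}dx$. Since $\theta\qbar=0$ and $\theta=\frac1{4\pi i}\partial_x-\partial_t$, the decomposition \eqref{decomposition} gives
\[
\int_0^1\Phi^-\,\qbar^{\,h}\,dx=b(h)e^{-ht}-U'(t).
\]
Let $\Re(s)>0$. By Lemmas~\ref{mellin} and \ref{compare}, both $Ut^{s-1}$ and $U't^s$ are integrable on $(0,\infty)$. So $Ut^s$ has limits at $0$ and $\infty$, and these vanish because $Ut^{s-1}$ is integrable. Integration by parts yields
\[
I(s)=b(h)\,\Gamma(1+s)\,h^{-s}+hs\,J_s(u).
\]
By Lemma~\ref{mellin}, the right side is holomorphic on a neighborhood of $\Re(s)\geq0$, with value $b(h)$ at $s=0$. By Lemma~\ref{compare}, the functions $Z=(I-P)/A$ and $D=BZ+Q$ also continue to such a neighborhood, and
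\[
D(0)=B(0)Z(0)+Q(0)=A(0)Z(0)+P(0)=I(0)=b(h).
\]
Therefore $\L^{(\nu)}(f_2,f_1;\tau)=H=-\Phi^++F$, and Proposition~\ref{hodge} completes the proof.
\end{proof}

For Proposition~\ref{convergence} we use two classical results. Rankin \cite{Rankin} proved that, for some constants $C_i\geq 0$,
\[
\sum_{n\leq Y}|a_i(n)|^2=(C_i+o(1))\,Y^{k_i}\qquad(Y\to\infty).
\]
Ingham's Tauberian theorem \cite{Ingham} (see also \cite[Theorem~1.1]{DV}) concerns a locally integrable function $S$ on $[0,\infty)$ with $S(z+\eta)-S(z)\to0$ as $z\to\infty$ and $\eta\to0^+$. It states that if $\int_0^\infty S(z)e^{-sz}dz-\lambda/s$ converges for $\Re(s)>0$ and extends continuously to $\Re(s)\geq0$, then $S(z)\to\lambda$.

\begin{proof}[Proof of Proposition~\ref{convergence}]
The function $S(z):=\sum_{n\leq e^z}c_nn^{\nu-k}$ has Laplace transform $Z(s)/s$, and we have just seen that $(Z(s)-Z(0))/s$ is holomorphic on a neighborhood of $\Re(s)\geq0$. By Rankin's theorem and Cauchy--Schwarz, for $0<\eta\leq1$ we have
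\[
\sum_{Y<n\leq e^\eta Y}|c_n|\,n^{\nu-k}\ll\eta+o(1)\qquad(Y\to\infty).
\]
So Ingham's theorem shows that $\sum c_nn^{\nu-k}$ converges to $Z(0)$. The series defining $Q(0)$ converges absolutely. Hence $\sum c_nd_n(0)$, which is \eqref{series} at $s=k_1-1$, converges to $B(0)Z(0)+Q(0)=D(0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blomer} V.~Blomer, \emph{Shifted convolution sums and subconvexity bounds for automorphic $L$-functions}, Int. Math. Res. Not. (2004), no.~73, 3905--3926.

\bibitem{Cohen} H.~Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. \textbf{217} (1975), 271--285.

\bibitem{DK} S.~Das and V.~Kalia, \emph{Shifted convolutions, cycle integrals and nearly holomorphic modular forms}, preprint, arXiv:2612.37630.

\bibitem{DV} G.~Debruyne and J.~Vindas, \emph{Complex Tauberian theorems for Laplace transforms with local pseudofunction boundary behavior}, arXiv:1604.05069.

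\bibitem{GS} D.~Goldfeld and P.~Sarnak, \emph{Sums of Kloosterman sums}, Invent. Math. \textbf{71} (1983), 243--250.

\bibitem{GZ} B.~H. Gross and D.~B. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{HH} J.~Hoffstein and T.~A. Hulse, \emph{Multiple Dirichlet series and shifted convolutions}, arXiv:1110.4868.

\bibitem{IRR} \"O.~Imamo\u{g}lu, M.~Raum, and O.~K. Richter, \emph{Holomorphic projections and Ramanujan's mock theta functions}, Proc. Natl. Acad. Sci. USA \textbf{111} (2014), 3961--3967.

\bibitem{Ingham} A.~E. Ingham, \emph{On Wiener's method in Tauberian theorems}, Proc. London Math. Soc. (2) \textbf{38} (1935), 458--480.

\bibitem{MO} M.~H. Mertens and K.~Ono, \emph{Special values of shifted convolution Dirichlet series}, Mathematika \textbf{62} (2016), 47--66; arXiv:1406.0770.

\bibitem{Rankin} R.~A. Rankin, \emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions. II}, Proc. Cambridge Philos. Soc. \textbf{35} (1939), 357--372.

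\bibitem{Selberg} A.~Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., Providence, RI, 1965, 1--15.

\bibitem{Sturm} J.~Sturm, \emph{Projections of $C^\infty$ automorphic forms}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 435--439.

\bibitem{Weyl} H.~Weyl, \emph{The method of orthogonal projection in potential theory}, Duke Math. J. \textbf{7} (1940), 411--444.

\end{thebibliography}

\end{document}
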